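\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Ass}{{\mathsf{Ass}}}
\newcommand{\Cat}{{\mathsf{Cat}}}
\newcommand{\Nar}{{\mathsf{Nar}}}
\newcommand{\Kirk}{{\mathsf{Kirk}}}
\newcommand{\Krew}{{\mathsf{Krew}}}
\newcommand{\NC}{{\mathsf{NC}}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sym}{{\mathfrak{S}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Shellable rational associahedra for Weyl groups}
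\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coprime integers $a<b$, Armstrong, Rhoades and Williams built a shellable complex $\Ass(a,b)$ whose $f$- and $h$-vectors are the rational Kirkman and Narayana numbers. We extend their theorem from the symmetric group to every irreducible Weyl group $W$ and every $p>h$ coprime to the Coxeter number $h$, apart from thirteen pairs $(W,p)$ in types $E_7$ and $E_8$. The complex $\Ass(W,p)$ is flag, pure and vertex decomposable, and we count its faces by parabolic type. It is the complex of Fomin and Reading when $p=mh+1$, and it is $\Ass(a,b)$ when $(W,p)=(\sym_a,b)$. For $p\geq h^2/2$ we give one construction that works in all types.
\end{abstract}
\maketitle

\section{Motivation}

Let $W$ be an irreducible Weyl group of rank $n\geq 2$, with degrees $d_1,\dots,d_n$ and Coxeter number $h$. To each positive integer $p$ coprime to $h$ belongs a {\sf rational Catalan number}
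\[
\Cat(W,p)=\prod_{i=1}^n\frac{p+d_i-1}{d_i}.
\]
Two well known families of shellable complexes of dimension $n-1$ have this many facets.
\begin{enumerate}
\item For $p=mh+1$ and any $W$, there is the generalized cluster complex of Fomin and Reading \cite{FR}. Its positive part plays the same role for $p=mh-1$. Shellability is due to Athanasiadis and Tzanaki \cite{AT}; see \cite{STW} for vertex decomposability.
\item For $W=\sym_a$ and any $p=b>a$, there is the rational associahedron $\Ass(a,b)$ of Armstrong, Rhoades and Williams \cite{ARW}, studied further by Rhoades \cite{Rh}. The main theorem of \cite{ARW} gives a shelling, and with it the $f$-vector, the $h$-vector and the homotopy type.
\end{enumerate}
The problem of passing from $\sym_a$ to other groups was raised in \cite{ARW} and taken up by Stump, Thomas and Williams \cite[Chapter 8]{STW}.

The enumerative side of this problem has advanced a great deal. Galashin, Lam, Trinh and Williams \cite{GLTW} defined noncrossing objects counted by $\Cat(W,p)$ for all $W$ and $p$. Defant and Williams \cite{DW} then found models that generalize clusters. They conjugate the $p$th power of a Coxeter braid, factor a resulting pure braid into squares of dual generators, and count subwords that are reduced factorizations of a Coxeter element. Their factorizations are found type by type, and some of those in $E_7$ and $E_8$ carry signs. The recent preprint \cite{Ch} develops such models further, including rational cluster complexes and their face counts. We have seen only an excerpt of \cite{Ch}. We use nothing from it, and we cannot rule out overlap with it.

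Our concern is the other half of the theorem of \cite{ARW}. A complex of subwords need not be pure, and its face counts say nothing about shellability. We take the subword point of view from \cite{STW,DW} and prove the following.

\begin{thm}\label{main}
Let $p>h$ be coprime to $h$, and suppose that $(W,p)$ is not one of the pairs
\begin{equation}\label{exceptions}
E_7:\ p=23,31;\qquad E_8:\ p=37,41,43,47,49,53,67,71,79,83,97.
\end{equation}
The flag complex $\Ass(W,p)$ of Definition~\ref{def-ass} has the following properties.
\begin{enumerate}
\item It is pure of dimension $n-1$ and vertex decomposable, hence shellable.
\item It has $\Kirk(W,p;X)$ faces of each parabolic type $X$, and its $h$-vector consists of the numbers $\Nar(W,p;i)$. In particular it has $\Cat(W,p)$ facets, and it is homotopy equivalent to a wedge of $\Cat(W,p-h)$ spheres of dimension $n-1$.
\item It is isomorphic to the generalized cluster complex if $p=mh+1$, and to $\Ass(a,b)$ if $(W,p)=(\sym_a,b)$.
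\end{enumerate}
Moreover, for all $p\geq h^2/2$ coprime to $h$, a single construction that does not depend on the type gives a complex satisfying (1) and (2).
\end{thm}

The condition $p>h$ is the condition $a<b$ of \cite{ARW}. In type $A$ we can drop it. The ideal statement would have one construction for every $p$ and no exceptions, and we do not reach that. Section~\ref{open} says what is missing.

Section~\ref{numbers} defines the numbers in the theorem. Section~\ref{words} sets up an algebra that counts the faces of a complex of subwords. Section~\ref{balanced} constructs the words we need, and Section~\ref{associahedra} proves the theorem.

\section{Rational Kirkman and Narayana Numbers}\label{numbers}

Let $V$ be the reflection representation of $W$. A {\sf flat} is an intersection $X$ of reflecting hyperplanes. Let $\chi_X$ be the characteristic polynomial of the arrangement induced on $X$, and let $\nu(X)$ be the index of the pointwise stabilizer of $X$ in its setwise stabilizer. Put
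\[
\Kirk(W,p;X)=\frac{(-1)^{\dim X}\chi_X(-p)}{\nu(X)},\qquad
\Krew(W,p;X)=\frac{\chi_X(p)}{\nu(X)}.
\]
Summing over the $W$-orbits of flats of dimension $i$ gives, respectively, the {\sf Kirkman number} $\Kirk(W,p;i)$ and the {\sf Narayana number} $\Nar(W,p;i)$. All of these are polynomials in $p$.

Let $Q$ be the root lattice. For $p$ coprime to $h$, the number $\Nar(W,p;i)$ counts the $W$-orbits on $Q/pQ$ whose stabilizers have rank $n-i$ \cite{So}. Since $\chi_V(t)=\prod_i(t-d_i+1)$ and the degrees are symmetric under $d\mapsto h+2-d$, we have
\begin{equation}\label{top}
\Kirk(W,p;n)=\Cat(W,p),\qquad \Nar(W,p;n)=\Cat(W,p-h).
\end{equation}
For $\sym_a$ these are the numbers of \cite{ARW}, with the index shifted by one. For $(F_4,17)$ the Narayana numbers are $1,32,108,80,10$.

\section{Reflection Words}\label{words}

\subsection{Noncrossing Partitions}

Scale all roots so that $(\alpha,\alpha)=2$, and let $t_\alpha$ be the reflection in $\alpha$. Split the simple roots into two sets $\Sigma_+,\Sigma_-$, each mutually orthogonal. Let $c_\pm$ be the product of the reflections in $\Sigma_\pm$, and put $c=c_+c_-$.

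Write $\ell$ for reflection length, and $u\leq w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. Let $\NC=\{w:w\leq c\}$ and $\Mov(w)=\Fix(w)^\perp$. We use these standard facts \cite{BW1,BW2}:
\begin{itemize}
\item the roots of a reduced reflection factorization of $w$ form a basis of $\Mov(w)$;
\item $t_\alpha\leq w$ if and only if $\alpha\in\Mov(w)$;
\item an element $w\in\NC$ is determined by $\Mov(w)$.
\end{itemize}
We call the spaces $\Mov(w)$ with $w\in \NC$ {\sf noncrossing subspaces}.

The {\sf Euler form} is $\eu uv=((1-c)^{-1}u,v)$. It is $c$-invariant and satisfies $\eu uv+\eu vu=(u,v)$. Hence for roots $\alpha,\beta$,
\begin{equation}\label{reflect}
\eu\alpha\alpha=1,\qquad \eu{t_\alpha\beta}{\alpha}=-\eu\alpha\beta,\qquad \eu{\alpha}{t_\alpha\beta}=-\eu\beta\alpha .
\end{equation}
The line $\Fix(t_\alpha c)$ is spanned by $(1-c)^{-1}\alpha$, so $t_\beta\leq t_\alpha c$ exactly when $\eu\alpha\beta=0$. Comparing dimensions, we find for $t_\alpha\leq w\leq c$ that
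\begin{equation}\label{perp}
\Mov(t_\alpha w)=\{v\in\Mov(w):\eu\alpha v=0\},\qquad
\Mov(wt_\alpha)=\{v\in\Mov(w):\eu v\alpha=0\}.
\end{equation}
By induction, $t_{\alpha_1}\cdots t_{\alpha_k}$ is a reduced factorization of an element of $\NC$ if and only if $\eu{\alpha_i}{\alpha_j}=0$ for all $i<j$.

\begin{defn}
A {\sf word} is a finite sequence $D=(\alpha_1,\dots,\alpha_L)$ of roots, each taken up to sign. Its complex $\Delta(D)$ consists of the sets $F\subseteq\{1,\dots,L\}$ such that $\eu{\alpha_i}{\alpha_j}=0$ for all $i<j$ in $F$. Let $w_F\in\NC$ be the ordered product of the reflections in $F$. The {\sf type} of $F$ is the $W$-orbit of the flat $\Fix(w_F^{-1}c)$, which has dimension $|F|$.
\end{defn}

The complex $\Delta(D)$ is flag by definition.

\subsection{Charges}

A {\sf charge} is an $\RR$-linear map $Z:V\to\CC$ that vanishes on no root and satisfies, for all roots $\beta\neq\pm\alpha$,
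\begin{equation}\label{charge}
\begin{aligned}
&\eu\alpha\beta\leq 0\leq\eu\beta\alpha &&\text{if } \operatorname{Im}\bigl(Z(\beta)/Z(\alpha)\bigr)>0,\\
&\eu\alpha\beta=0=\eu\beta\alpha &&\text{if } \operatorname{Im}\bigl(Z(\beta)/Z(\alpha)\bigr)=0.
\end{aligned}
\end{equation}
The {\sf phase} of $\alpha$ is $\arg Z(\alpha)$, and $\alpha$ is {\sf $Z$-positive} if its phase lies in $(0,\pi]$.

Put $\delta=2\pi/h$. Projection to the Coxeter plane \cite{St} gives a map $Z^\circ$ with $Z^\circ(c^{-1}v)=e^{i\delta}Z^\circ(v)$ under which the positive roots have phases $\pi/h,2\pi/h,\dots,\pi$. The roots of phase $0$ are those of $-\Sigma_+$, and the roots of phase $\pi/h$ are those of $\Sigma_-$. The next lemma restates inequalities of Brady and Watt \cite{BW2}.

\begin{lem}
The map $Z^\circ$ is a charge.
\end{lem}

\begin{proof}
After applying a power of $c$, we may assume that $\alpha\in-\Sigma_+$ or $\alpha\in\Sigma_-$. Let $\omega$ be the fundamental weight dual to the simple root $\pm\alpha$. In the first case $(1-c)\omega=-\alpha$, so $\eu\alpha\beta=-(\omega,\beta)$. In the second case $(1-c^{-1})\omega=\alpha$, so $\eu\beta\alpha=(\omega,\beta)$. If $Z^\circ(\beta)/Z^\circ(\alpha)$ has positive imaginary part, then $\beta$ and $t_\alpha\beta$ are both positive roots, and \eqref{reflect} gives both inequalities. If the ratio is real, then $\pm\beta$ is a simple root orthogonal to both $\alpha$ and $\omega$.
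\end{proof}

From now on, all charges are assumed to be joined to $Z^\circ$ by a path of charges. Let $\Omega$ be the word listing the positive roots by increasing $Z^\circ$-phase, with ties broken in any fixed way.

\subsection{The Noncrossing Algebra}

Let $\A$ be the $\QQ$-algebra with basis $\{e_w:w\in\NC\}$ in which $e_ue_v=e_{uv}$ if $u\leq uv\leq c$, and $e_ue_v=0$ otherwise. It is generated by the elements $e_\alpha=e_{t_\alpha}$, and these generate a nilpotent ideal. It has an automorphism $\sigma(e_w)=e_{c^{-1}wc}$ with $\sigma^h=1$. The faces of $\Delta(D)$ are recorded by
\[
M(D)=(1+e_{\alpha_1})\cdots(1+e_{\alpha_L})=\sum_{F\in\Delta(D)}e_{w_F}.
\]
We call $T=M(\Omega)$ the {\sf twist}.

Products over sets of roots will always be taken by increasing phase. Ties do not matter: by \eqref{charge}, if two roots have equal or opposite phases then their generators commute. Given a charge $Z$ and a vector $x\in V$, put
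\[
P(x)=\prod_{\alpha\ Z\text{-positive},\ (x,\alpha)<0}(1+e_\alpha).
\]

The rest of this section is a self-contained counterpart of results of Defant and Williams \cite{DW}. In their setting $1+e_\alpha$ is the square of a dual braid generator, $T$ is the full twist, and $P(x)$ is the pure braid that travels to the chamber of $x$ and back. They use the Hecke algebra to show that subword counts are invariants of pure braids.

\begin{lem}\label{wall}
Let $(x,\alpha)=0$. Let $H$ be the set of roots $\beta$ with $\operatorname{Im}(Z(\beta)/Z(\alpha))>0$ and $(x,\beta)<0$. Then $e_\alpha$ commutes with $\prod_{\beta\in H}(1+e_\beta)$.
\end{lem}

\begin{proof}
By \eqref{charge}, a subset $F\subseteq H$ contributes a nonzero term to the product exactly when $\eu\beta{\beta'}\geq0$ for all $\beta,\beta'\in F$. This term survives left multiplication by $e_\alpha$ exactly when $\eu\alpha F=0$, and right multiplication exactly when $\eu F\alpha=0$.

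The reflection $t_\alpha$ preserves $H$, and by \eqref{reflect} it carries $\{\beta:\eu\alpha\beta=0\}$ onto $\{\beta:\eu\beta\alpha=0\}$. For $\beta,\beta'$ in the first set we have $\eu{t_\alpha\beta}{t_\alpha\beta'}=\eu{t_\alpha\beta}{\beta'}=\eu\beta{\beta'}$. So $F\mapsto t_\alpha F$ matches the surviving terms on the two sides. Matched terms are equal, because $F\cup\{\alpha\}$ and $t_\alpha F\cup\{\alpha\}$ have the same span.
\end{proof}

\begin{lem}\label{twist}
The twist is central and fixed by $\sigma$. For every charge and every $x$ lying on no reflecting hyperplane, $P(x)P(-x)=T$.
\end{lem}

\begin{proof}
The element $P(x)P(-x)$ is the product over all roots with $(x,\alpha)<0$, with phases taken in $(0,2\pi]$. When $x$ crosses the wall $\alpha^\perp$, the factor $1+e_\alpha$ moves through half a turn. By Lemma~\ref{wall} the product does not change. So it always equals the product $T_Z$ over all $Z$-positive roots.

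Taking $x$ to be negative on exactly the roots with phase in $(\varphi,\varphi+\pi]$, for $0\le\varphi\le\pi$, we see that rotating $Z$ does not change $T_Z$. In particular $\sigma(T)=T$. If no root has real charge, a small change of $Z$ only reorders commuting factors. So $T_Z$ is locally constant in $Z$, and $T_Z=T$.

Finally, given $\alpha$, rotate $Z$ so that $\alpha$ has phase $\pi$. Lemma~\ref{wall} with $(x,\cdot)=-\operatorname{Im}Z$ shows that $e_\alpha$ commutes with $T$.
\end{proof}

\subsection{Loops and Clocks}

Let $V^{\mathrm{reg}}$ be the set of $z=x+iy\in V\otimes\CC$ such that no root is orthogonal to both $x$ and $y$. We always write $x$ and $y$ for the real and imaginary parts of a path $z$. A loop in $V^{\mathrm{reg}}$ has {\sf degree} $s$ if it is freely homotopic to a loop $\theta\mapsto e^{is\theta}z_0$, $0\le\theta\le2\pi$.

After a small perturbation, the real part of a path crosses walls one at a time. Fix a charge $Z$, and suppose that the real part passes from $x$ to $x'$ through $\alpha^\perp$, where $\alpha$ is $Z$-positive. The {\sf weight} of this {\sf crossing} is $1$ if $(y,\alpha)>0$, and $P(x)P(x')^{-1}$ if $(y,\alpha)<0$.

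\begin{lem}\label{holonomy}
The ordered product of the weights along a path depends only on its homotopy class. For a loop of degree $s$ it is $T^s$.
\end{lem}

\begin{proof}
Crossing a wall and returning, with the same sign of $(y,\alpha)$, contributes $1$. A generic homotopy keeps $x$ off the flats of codimension three. So it is enough to compare the two routes around a generic point $x_0$ of a flat of codimension two, with $y$ fixed.

Let $\beta_1,\dots,\beta_r$ be the $Z$-positive roots orthogonal to $x_0$, by increasing phase. A vector orthogonal to none of them is negative on an initial or a final segment $A$ of this list, and the chambers around $x_0$ correspond to these segments. Let $b_j=G_j(1+e_{\beta_j})G_j^{-1}$, where $G_j$ is the product of the factors of $P(x_0)$ that precede $\beta_j$. Write $b_A$ for the increasing product of the $b_j$ with $j\in A$. In the chamber indexed by $A$ we have $P(x)=b_AP(x_0)$.

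In the same way $P(x_0)P(-x)=b'_{A^c}P(x_0)P(-x_0)$ for certain elements $b'_j$. By Lemma~\ref{twist}, the product $b_Ab'_{A^c}$ does not depend on $A$. Comparing consecutive initial segments gives $b'_j=b_j$. The final segments then give
\begin{equation}\label{cyclic}
b_{[j+1,r]}\,b_{[1,j]}=b_{[1,r]}.
\end{equation}

Now go from $A=\emptyset$ to $A=[1,r]$, first through initial segments and then through final segments. If $y$ is negative on $[1,j]$, the two products are $b_{[1,j]}^{-1}$ and $b_{[j+1,r]}b_{[1,r]}^{-1}$, which are equal. If $y$ is negative on $[j+1,r]$, they are $b_{[1,j]}b_{[1,r]}^{-1}$ and $b_{[j+1,r]}^{-1}$, which are equal by \eqref{cyclic}.

For the second claim, choose a generic $z_0$ whose real part $x_1$ is positive on all $Z$-positive roots. Along $e^{i\theta}z_0$ we have $y=-dx/d\theta$. So the weights in the first half of the loop are $1$, and those in the second half telescope to $P(-x_1)P(x_1)^{-1}=T$. A free homotopy conjugates the product, and $T$ is central.
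\end{proof}

We now let the charge move too. A {\sf clock} is a continuous $2\pi$-periodic family of charges $Z_\theta$ in which the phase of every root decreases strictly, by $2\pi$ in each period. The {\sf standard clock} is $e^{-i\theta}Z^\circ$. A root $\gamma$ {\sf strikes} when its phase is $0$. At that moment $\gamma$ leaves the front of the list of positive roots, and $-\gamma$ joins the back. Simultaneous strikes are treated one at a time, in any order. Between strikes the function $P$ does not change, since only commuting factors can change places.

\begin{lem}\label{shuffle}
Shuffle, in any way, the crossings of a loop of degree $s$ with the strikes of a clock over $K$ periods. Compute the weight of each crossing from the list of positive roots in force at its place in the shuffle. Give a strike of $\gamma$ the weight $1+e_\gamma$ if the current $x$ has $(x,\gamma)<0$, and the weight $1$ otherwise. Then the ordered product of all the weights is $T^{K+s}$.
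\end{lem}

\begin{proof}
We first check that a crossing $x\to x'$ and an adjacent strike of $\gamma$ may be interchanged. Let $S(x)$ be the weight of the strike at $x$. For some $R(x)$ we have $P(x)=S(x)R(x)$ before the strike and $P(x)=R(x)S(-x)$ after it.

If the wall crossed is not $\gamma^\perp$, then $S(\pm x)=S(\pm x')$. The two orders then both give $S(x)$, or both give $S(x)R(x)R(x')^{-1}$.

If the wall is $\gamma^\perp$, then $R(x)=R(x')$, and this element commutes with $e_\gamma$ by Lemma~\ref{wall}. Also $S(-x)=S(x')$ and $S(-x')=S(x)$. So both orders give $S(x')$ when $(y,\gamma)>0$, and both give $S(x)$ when $(y,\gamma)<0$.

We may therefore put all the crossings first, where they contribute $T^s$. The strikes follow with $x$ constant. Two roots whose generators do not commute never have the same phase, so in each period they strike in the order of their initial phases. Hence each period contributes $P(x)P(-x)=T$.
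\end{proof}

\section{Balanced Words}\label{balanced}

\begin{defn}
A word $D$ is {\sf $p$-balanced} if $M=M(D)$ satisfies
\[
M\,\sigma(M)\cdots\sigma^{h-1}(M)=T^{p+1}.
\]
\end{defn}

Since $T$ is central and fixed by $\sigma$, inserting $\Omega$ anywhere in a $p$-balanced word gives a $(p+h)$-balanced word. The empty word is $(-1)$-balanced.

\subsection{A Uniform Construction}

Let $s,k$ be positive integers with $k$ coprime to $h$ and $2sk\equiv2\pmod h$. Choose $q$ with $qk\equiv1\pmod h$. The eigenvalue $e^{i\delta}$ of $c^{-1}$ is simple, and its eigenvectors lie in $V^{\mathrm{reg}}$ \cite{St}. Since $W$ is defined over $\QQ$, the same holds for the Galois conjugate $e^{iq\delta}$. The antilinear involution $v\mapsto c_+\bar v$ preserves this eigenline. So there is a vector $v\in V^{\mathrm{reg}}$ with
\[
c^{-1}v=e^{iq\delta}v,\qquad c_+v=\bar v .
\]
Put $x(\theta)+iy(\theta)=e^{i\theta/k}v$, and run the standard clock for $0\leq\theta<sk\delta$. Let $D^+_{s,k}$ list the roots $\gamma$ that satisfy $(x(\theta),\gamma)\leq0$ when they strike, in order of striking. Define $D^-_{s,k}$ in the same way with a strict inequality.

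\begin{prop}\label{uniform}
The word $D^\pm_{s,k}$ is $p$-balanced for $p=s(k\pm1)-1$.
\end{prop}

\begin{proof}
We have $2s\equiv2q\pmod h$, and $k$ is odd if $h$ is even. So there is a sign $\epsilon$ with $e^{is\delta}=\epsilon e^{iq\delta}$ and $e^{isk\delta}=\epsilon e^{i\delta}$. Adding $sk\delta$ to $\theta$ therefore applies $\epsilon c^{-1}$ both to $x$ and to the striking roots. It follows that $M\sigma(M)\cdots\sigma^{h-1}(M)$ is the product for the word obtained by running the same rule over $0\leq\theta<2\pi sk$, which is $sk$ periods.

The key point is that $x$ meets a wall $\gamma^\perp$ only when $\pm\gamma$ strikes. Suppose that $\gamma$ has $Z^\circ$-phase $j\pi/h$. We claim that $e^{ijq\pi/h}(v,\gamma)$ is purely imaginary. For $j=0$ this follows from $c_+v=\bar v$ and $c_+\gamma=-\gamma$. For $j=1$ it follows from $c_-v=e^{-iq\delta}\bar v$ and $c_-\gamma=-\gamma$. Replacing $\gamma$ by $c^{-1}\gamma$ takes us from $j$ to $j+2$. So $(x(\theta),\gamma)=0$ forces $\theta/k\equiv jq\pi/h$ modulo $\pi$, and hence $\theta\equiv j\pi/h$ modulo $\pi$, as desired.

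Write $e^{-i\theta}Z^\circ=(X_\theta,\cdot)+i(Y_\theta,\cdot)$, and put $\tilde x=x-\eta X_\theta$ for a small $\eta$ of sign $\pm$. A striking root is positive on $X_\theta$. So our word lists exactly the strikes at which $(\tilde x,\gamma)<0$.

Each zero $\theta$ of $(\tilde x,\gamma)$ is close to a simple zero $\theta_0$ of $(x,\gamma)$. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $\gamma$ strikes at $\theta_0$. At $\theta$, the number $(x,\gamma)$ has the sign of $\eta$. Since $dx/d\theta=-y/k$, the difference $\theta_0-\theta$ has the sign of $\eta\,(y,\gamma)$. So does $(Y_\theta,\gamma)=|Z^\circ(\gamma)|\sin(\theta_0-\theta)$.

Thus the loop $\tilde x+iY_\theta$ lies in $V^{\mathrm{reg}}$, and straight-line homotopies take it to $\tilde x\pm iy$ and then to $x\pm iy$. It therefore has degree $\pm s$. Shuffle its crossings with the strikes in order of time. Every crossing has weight $1$, since $Y_\theta$ is nonnegative on the current positive roots. By Lemma~\ref{shuffle}, the product for our word is $T^{sk\pm s}$.
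\end{proof}

For example, $D^+_{1,1}=\Sigma_+\Sigma_-$ is $1$-balanced. In the exceptional types we use the following words. Together with $\pm1$, the values of $p$ represent all residues coprime to $h$. Type $G_2$ has no residues other than $\pm1$.
\begin{equation}\label{table}
\begin{array}{c|c|cc|ccc}
W&F_4,E_6&E_7&E_7&E_8&E_8&E_8\\ \hline
(s,k)&(1,7)&(2,5)&(4,7)&(2,23)&(4,19)&(7,13)\\
p&5,\ 7&7,\ 11&23,\ 31&43,\ 47&71,\ 79&83,\ 97
\end{array}
\end{equation}

\subsection{The Classical Types}

Here we reach every $p$, using loops that follow the clock. Positive factorizations in these types also appear in \cite{DW}. The idea behind ours is the known description of torus knots by Jucys--Murphy braids; see \cite{GL}.

\begin{lem}\label{follow}
Let $Z_\theta$ be a clock and $z(\theta)$, $0\le\theta\le 2\pi$, a loop of degree $p$, with $Z_{\theta+\delta}\circ c^{-1}=Z_\theta$ and $z(\theta+\delta)=c^{-1}z(\theta)$. Suppose that $x$ is positive on the current positive roots except during episodes of two kinds.
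\begin{itemize}
\item In a {\sf passage}, some roots strike, and $x$ crosses the wall of each of them once. Write down those striking roots $\gamma$ that are crossed with $(y,\gamma)>0$.
\item In an {\sf excursion}, no root strikes, and $x$ travels to a point $x'$ and back. The positive roots $\alpha$ crossed on the way out have $(y,\alpha)>0$, and those crossed on the way back have $(y,\alpha)<0$. Write down the roots occurring in $P(x')$, in order.
\end{itemize}
Then the word written during a time interval of length $\delta$ is $p$-balanced.
\end{lem}

\begin{proof}
In a passage, place the crossing of $\gamma^\perp$ just before the strike of $\gamma$ if $(y,\gamma)>0$, and just after it otherwise. The crossing then has weight $1$, and the strike has weight $1+e_\gamma$ exactly in the first case. The weights of an excursion telescope to $P(x')$. Each further interval of length $\delta$ applies $\sigma$ to the product. Now use Lemma~\ref{shuffle} with $K=1$.
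\end{proof}

All Coxeter elements are conjugate, so we may choose coordinates to suit $c$. Let $\sym_a$ permute $\varepsilon_0,\dots,\varepsilon_{a-1}$, with $c^{-1}\varepsilon_j=\varepsilon_{j+1}$ cyclically, and work modulo $\sum\varepsilon_j$. Write $(ij)$ for the root $\varepsilon_i-\varepsilon_j$ with $i<j$. Since $(1-c)(\varepsilon_{i+1}+\dots+\varepsilon_j)=\varepsilon_j-\varepsilon_i$, we have
\begin{equation}\label{eulerA}
\eu{(ij)}{(i'j')}=0\quad\Longleftrightarrow\quad\text{both or neither of $i',j'$ lie in $(i,j]$}.
\end{equation}
The {\sf fan} $F_i$ is the word $(i,i+1),(i,i+2),\dots,(i,a-1)$. For $b$ coprime to $a$, list the numbers $u=0,a/b,\dots,(b-1)a/b$ by decreasing fractional part, and let $D_{a,b}$ be the concatenation of the fans $F_{\lfloor u\rfloor}$. For example,
\[
D_{3,5}=(12),(01),(02),(12),(01),(02).
\]

\begin{prop}\label{typeA}
For every positive $b$ coprime to $a$, the word $D_{a,b}$ is $b$-balanced.
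\end{prop}

\begin{proof}
Fix $0<\eta<\delta$. Choose a smooth strictly increasing $\tau$ with $\tau(\theta+2\pi)=\tau(\theta)+2\pi$, $\tau(-\eta)=0$ and $\tau(0)=\pi$. Define $Z_\theta$ on roots by $\varepsilon_j\mapsto ie^{-i\tau(\theta-j\delta)}$. The roots become the chords of an inscribed polygon. Parallel chords are disjoint, and then their Euler forms vanish by \eqref{eulerA}. So \eqref{charge} persists as we deform $\tau$ from the identity, and $Z_\theta$ is a clock. Its positive roots are those that are positive on the vector $(\rho(\theta-j\delta))_j$, where $\rho=2+\cos\tau$.

Consider loops $z_j(\theta)=g(\theta-j\delta)$. For $g=e^{ib\theta}$ the loop has degree $b$, and its coordinates have distinct arguments. So we may deform $g$ to $\rho e^{i\psi}$ with $\psi=b\theta$. The function $\rho$ falls on $[-\eta,0]$ and rises on the rest of its period. The loop therefore stays regular as we vary $\psi$, provided that $\psi(\theta+2\pi)=\psi(\theta)+2\pi b$ and
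\[
\lceil bk/a\rceil-1<\frac{\psi(\theta+k\delta)-\psi(\theta)}{2\pi}<\lceil bk/a\rceil
\qquad(-\eta\le\theta\le0,\quad 0<k<a).
\]
These conditions are convex. So we may take $\psi$ to be a small positive constant on $[-\eta,0]$, and to equal $2\pi\lceil bk/a\rceil$ on $[k\delta-\eta,k\delta]$. In between, we let it rest at multiples of $2\pi$ and climb by quick full turns, timed so that only one coordinate turns at once.

For $(a-1)\delta<\theta<a\delta-\eta$ we have $|z_0|>\dots>|z_{a-1}|$. In this time the coordinate $z_i$ makes
\[
m_i=\lceil b(a-i)/a\rceil-\lceil b(a-i-1)/a\rceil=\lfloor b(i+1)/a\rfloor-\lfloor bi/a\rfloor
\]
full turns. Each turn is an excursion with word $F_i$. Then $z_0$ passes all the other coordinates with positive imaginary part, and these passages write $F_0$. By Lemma~\ref{follow}, some concatenation of $m_i$ copies of each $F_i$ and one more $F_0$ is $b$-balanced.

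As $F_{a-1}$ is empty, these are the fans of $D_{a,b}$. Their order is immaterial: full turns of coordinates with distinct moduli commute up to homotopy, so the elements $M(F_i)$ commute by Lemma~\ref{holonomy}.
\end{proof}

\begin{prop}\label{typeBD}
In types $B_n$, $C_n$ and $D_n$ there is a $p$-balanced word for every positive $p$ coprime to $h$.
\end{prop}

\begin{proof}
Put $l=h/2$. This is $n$ in types $B$ and $C$, and $n-1$ in type $D$. Let $c^{-1}$ send $\varepsilon_1\mapsto\dots\mapsto\varepsilon_l\mapsto-\varepsilon_1$, and in type $D$ let it also negate $\varepsilon_n$. After a shift of time, the positive roots of the standard clock are those that are positive on $\sum_{j\le l}\cos(\theta-j\delta)\,\varepsilon_j$.

Consider loops $z(\theta)=\sum_{j\leq l}g(\theta-j\delta)\,\varepsilon_j$ with $g(\theta+\pi)=-g(\theta)$. As before, we start from $g=e^{ip\theta}$ and deform it to $(2+\cos2\theta)e^{i\psi}$ with $\psi=p\theta$. None of the first $l$ coordinates vanishes. Two of them have equal modulus only when their parameters $\theta-j\delta$ are congruent to $\pm m\pi/h$ modulo $\pi$, with $0<m<l$. So we may vary $\psi$ subject to two convex conditions. The first is $\psi(\theta+\pi)=\psi(\theta)+p\pi$. The second is that each difference $\psi(m\pi/h)-\psi(-m\pi/h)$ stays in the component of $\RR\setminus\pi\ZZ$ containing $2\pi pm/h$.

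Let $R_m$ be the integer nearest to $pm/h$. Then $2\pi R_m$ is an endpoint of that component, and
\[
0\leq R_1\leq\dots\leq R_{l-1}\leq(p-1)/2.
\]
Fix a small $\eta>0$ and choose $\psi$ as follows.
\begin{itemize}
\item On $[-\pi/2+\eta,0]$ it is zero.
\item On $[0,\pi/2-\eta]$ it climbs to $(p-1)\pi$ by quick full turns, and it rests at $2\pi R_m$ near $m\pi/h$. There we add a $C^1$-small bump with the sign of $pm/h-R_m$.
\item On $[\pi/2-\eta,\pi/2+\eta]$ it increases by $\pi$.
\end{itemize}
We time the full turns so that only one coordinate turns at once, away from the strikes.

Outside these events $z$ is real. Its coordinates have the same signs, and the same order of absolute values, as the numbers $\cos(\theta-j\delta)$. A full turn is an excursion to the point obtained by negating one coordinate. Near a multiple of $\pi/h$, some pairs of coordinates exchange absolute values and the smallest coordinate may change sign, exactly as the cosines do. This is a passage. So Lemma~\ref{follow} applies.
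\end{proof}

\section{Rational Associahedra}\label{associahedra}

\subsection{Simplicial Complexes}

A pure complex is {\sf vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or if it has a vertex whose link and deletion are vertex decomposable, the deletion having the same dimension as the complex. Cones over vertex decomposable complexes are vertex decomposable. If some vertex has a vertex decomposable deletion of dimension $d$ and a vertex decomposable link of dimension $d-1$, then the complex is automatically pure, and so it is vertex decomposable.

Vertex decomposable complexes are shellable \cite{PB}. A shellable complex of dimension $n-1$ with $h$-vector $(h_0,\dots,h_n)$ is homotopy equivalent to a wedge of $h_n$ spheres of that dimension.

\subsection{Construction and Basic Facts}

\begin{defn}\label{def-ass}
For $(W,p)$ as in Theorem~\ref{main}, let $\Ass(W,p)=\Delta(D)$, where $D$ is given by the first rule that applies.
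\begin{enumerate}
\item If $W=\sym_a$, then $D=D_{a,p}$.
\item If $p=mh+1$, then $D=\Sigma_+\Omega^m\Sigma_-$. If $p=mh-1$, then $D=\Omega^m$.
\item Otherwise $D=D_0\,\Omega^m$, where $p=p_0+mh$ and $D_0$ is $p_0$-balanced. In types $B$, $C$ and $D$ we take $0<p_0<h$ and the word of Proposition~\ref{typeBD}. In the exceptional types we take $p_0$ and $D_0$ from \eqref{table}.
\end{enumerate}
\end{defn}

In every case $D$ is $p$-balanced. In rules (2) and (3) we have $m\geq1$, because the pairs \eqref{exceptions} are exactly those with $h<p\leq p_0$.

By a theorem of Tzanaki \cite{Tz}, the complex $\Delta(\Sigma_+\Omega^m\Sigma_-)$ is the generalized cluster complex. The letters of $\Sigma_\pm$ are the negative simple roots, and the copies of $\Omega$ are the $m$ colors of positive roots.

\subsection{Shellability}

\begin{thm}\label{shellable}
If a word $D$ contains $\Omega$ as a consecutive subword, then $\Delta(D)$ is pure of dimension $n-1$ and vertex decomposable.
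\end{thm}

No condition is placed on the other letters. For a noncrossing subspace $U$, let $D_U$ be the subword of letters lying in $U$. The link of the first or the last letter of $D_U$ is the complex of the remaining letters that lie in a hyperplane $U'$ of $U$. By \eqref{perp}, the subspace $U'$ is again noncrossing. This drives the induction. The next two lemmas supply the base case; they are close to the analysis of the positive cluster complex in \cite{BW2}.

\begin{lem}\label{span}
Let $\Omega_U=(\beta_1,\dots,\beta_r)$, and suppose that $i<j$ and $\eu{\beta_i}{\beta_j}\neq0$. Then $\beta_j$ lies in the span of $\beta_i,\dots,\beta_{j-1}$, and $\beta_i$ lies in the span of $\beta_{i+1},\dots,\beta_j$.
\end{lem}

\begin{proof}
Roots of equal phase are orthogonal, hence linearly independent. So any $r$ consecutive terms of the cyclic list $\beta_1,\dots,\beta_r,-\beta_1,\dots,-\beta_r$ are cut out by a linear functional, and they form a positive system for the roots in $U$. Its first and last terms are simple, since negating either one gives another positive system.

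Take the positive system $-\beta_j,\dots,-\beta_r,\beta_1,\dots,\beta_{j-1}$. The functional $f=-\eu{\cdot}{\beta_j}$ is nonnegative on it by \eqref{charge}. The kernel of $f$ in $U$ is spanned by roots, by \eqref{perp}, and hence by simple roots. So $f$ vanishes on every simple root except $-\beta_j$.

The roots $\beta_i,\dots,\beta_{j-1}$ are the positive roots that are negative in another positive system. They form an inversion set, so their span is spanned by simple roots. Since $f(\beta_i)\neq0$, one of these simple roots is $-\beta_j$.

The second claim follows in the same way from the positive system $\beta_{i+1},\dots,\beta_r,-\beta_1,\dots,-\beta_i$ and the functional $-\eu{\beta_i}{\cdot}$.
\end{proof}

\begin{lem}\label{prefix}
If $L$ is a prefix of $\Omega_U$, then $\Delta(L)$ is vertex decomposable of dimension $\rk L-1$, where $\rk L$ is the dimension of the span of $L$.
\end{lem}

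\begin{proof}
We induct on the length of $L$, for all $U$ at once. Let $\beta$ be the last letter, let $L^-$ be the rest of $L$, and let $L'$ consist of the letters $\gamma$ of $L^-$ with $\eu\gamma\beta=0$. The deletion of $\beta$ is $\Delta(L^-)$ and its link is $\Delta(L')$. Induction applies to both, since $L'$ is a prefix of some $\Omega_{U'}$. Note that $\beta$ is not in the span of $L'$.

If $L'=L^-$, then $\Delta(L)$ is a cone and we are done. Otherwise Lemma~\ref{span} gives $\rk L^-=\rk L$. It also shows that each letter of $L^-$ outside $L'$ is in the span of later letters of $L$. So $L'$ and $\beta$ together span $L$, and $\rk L'=\rk L-1$. The deletion and the link thus have the required dimensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shellable}]
We show that $\Delta(D_U)$ is vertex decomposable of dimension $\dim U-1$ for every noncrossing $U$, by induction on the length of $D$. For $D=\Omega$ this is Lemma~\ref{prefix}. Otherwise the first or the last letter of $D$ lies outside the given copy of $\Omega$. Remove it to get $D^-$. If that letter is not in $U$, then $D_U=D^-_U$. If it is in $U$, then its deletion is $\Delta(D^-_U)$ and its link is $\Delta(D^-_{U'})$. By induction these are vertex decomposable, of dimensions $\dim U-1$ and $\dim U-2$.
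\end{proof}

In particular, if $D$ contains $m$ disjoint copies of $\Omega$, then $\Delta(D)$ remains vertex decomposable of dimension $n-1$ after any $m-1$ vertices are deleted.

\subsection{The $f$- and $h$-vectors}

We quote two facts about the generalized cluster complex, with $p=mh+1$ and $m\geq 1$. It has $\Kirk(W,p;X)$ faces of type $X$, by a theorem of Douvropoulos and Josuat-Verg\`es \cite{DJV}. Its $h$-vector is given by $h_i=\Nar(W,p;i)$, by \cite{FR,Ath}.

\begin{thm}\label{count}
If $D$ is $p$-balanced, then $\Delta(D)$ has $\Kirk(W,p;X)$ faces of type $X$. For $p>0$ its $f$- and $h$-vectors are given by $f_{i-1}=\Kirk(W,p;i)$ and $h_i=\Nar(W,p;i)$.
\end{thm}

\begin{proof}
Let $\kappa_X\in\A$ be the sum of the $e_w$ with $\Fix(w)$ in the orbit of $X$. It is central, because $tu$ and $ut$ are conjugate for every reflection $t\leq u$. Let $\lambda:\A\to\QQ$ extract the coefficient of $e_c$. The number of faces of type $X$ is $\lambda(M(D)\kappa_X)$. Since $uv=c$ is equivalent to $v(c^{-1}uc)=c$, we have
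\begin{equation}\label{trace}
\lambda(AB)=\lambda(B\,\sigma(A))\qquad(A,B\in\A).
\end{equation}

The element $T-1$ is nilpotent. So the binomial series defines $T^r$ for all $r\in\QQ$, as a central $\sigma$-invariant element that depends polynomially on $r$. Put $N=M(D)\,T^{-(p+1)/h}$ and $N_j=N\sigma(N)\cdots\sigma^{j-1}(N)$. Since $D$ is balanced, $N_h=N_0=1$.

As in the proof of Hilbert's Theorem 90, let $G=N_0+\dots+N_{h-1}$. It has constant term $h$, so it is invertible, and $N\sigma(G)=G$. By \eqref{trace},
\[
\lambda(M(D)\kappa_X)=\lambda\bigl(G\,\sigma(G)^{-1}\,T^{(p+1)/h}\kappa_X\bigr)=\lambda\bigl(T^{(p+1)/h}\kappa_X\bigr).
\]
The right side is a polynomial in $p$ that does not depend on $D$. The words $\Sigma_+\Omega^m\Sigma_-$ show that it agrees with $\Kirk(W,p;X)$ for infinitely many $p$, and hence for all $p$. The $h$-vector is a linear function of the $f$-vector, so the same interpolation identifies it.
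\end{proof}

\subsection{Comparison with Lasers}

We recall the complex $\Ass(a,b)$ of \cite{ARW}, for coprime $a<b$. Take a lattice path from $(0,0)$ to $(b,a)$ that stays above the diagonal. From the foot of each north step other than the origin, draw a segment of slope $a/b$ to the northeast until it meets the path. Such a {\sf laser} projects to an interval $[j,j+kb/a]$ of the horizontal axis, with $j,k\in\ZZ$. It is recorded as the diagonal from $j$ to $\lceil j+kb/a\rceil$ in a polygon with vertices $0,\dots,b$, and this diagonal determines $j$ and $k$. The $a-1$ lasers of a path form a facet, and the $\Cat(\sym_a,b)$ paths give distinct facets.

\begin{prop}\label{lasers}
For every positive $b$ coprime to $a$, the complex $\Delta(D_{a,b})$ is vertex decomposable of dimension $a-2$. If $a<b$, it is isomorphic to $\Ass(a,b)$.
\end{prop}

\begin{proof}
Let $S\subset[0,a)$ be a finite set that contains $0$ and whose elements have distinct fractional parts. Consider the intervals $[u,u+k]$ with $u\in S$, $k\in\ZZ_{>0}$ and $u+k<a$. Let $\Lambda(S,a)$ be the complex of families of these intervals in which any two are nested or disjoint.

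For $S=\{ja/b:0\leq j<b\}$, match $[u,u+k]$ with the $k$th letter of the fan of $u$. By \eqref{eulerA}, and because the fans are listed by decreasing fractional part, this identifies $\Lambda(S,a)$ with $\Delta(D_{a,b})$.

We show by induction on $|S|$ that $\Lambda(S,a)$ is vertex decomposable of dimension $a-2$. For $S=\{0\}$ it is a simplex. Otherwise let $u=\max S$ and $S'=S\setminus\{u\}$. Delete the intervals starting at $u$, from longest to shortest, until only $\Lambda(S',a)$ remains. When $[u,u+k]$ is deleted, its neighbors are the $k-1$ shorter intervals starting at $u$, together with the intervals that start in $S'$ and end outside $[u,u+k]$. Subtract $k$ from each endpoint beyond $u+k$. This exhibits the link as a $(k-1)$-fold cone over $\Lambda(S',a-k)$, which is vertex decomposable of dimension $a-3$. The induction is complete.

Now let $a<b$, and rescale the horizontal axis by $a/b$. The lasers of one path are parallel segments below the path, so their projections are nested or disjoint. Thus each facet of $\Ass(a,b)$ is a facet of $\Delta(D_{a,b})$. The latter complex is pure, and it has $\Cat(\sym_a,b)$ facets by Proposition~\ref{typeA} and Theorem~\ref{count}. So the two complexes coincide.
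\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Proposition~\ref{lasers} in type $A$ and Theorem~\ref{shellable} in the other types. Part (2) follows from part (1), Theorem~\ref{count} and \eqref{top}. Part (3) follows from Tzanaki's theorem and Proposition~\ref{lasers}, together with the fact that $\Ass(a,ma+1)$ is the generalized cluster complex \cite{ARW}.

For the last statement, let $p\geq h^2/2$ be coprime to $h$. Write $p\equiv\pm s\pmod h$ with $1\leq s\leq h/2$, and choose $1\leq k<h$ with $sk\equiv1\pmod h$. Then $p_0=s(k\pm1)-1$ is congruent to $p$, and $p_0<sh\leq p$. So $p=p_0+mh$ with $m\geq1$. Theorems~\ref{shellable} and~\ref{count} both apply to the word $D^\pm_{s,k}\,\Omega^m$.
\end{proof}

\section{Open Problems}\label{open}

For the pairs \eqref{exceptions}, Theorem~\ref{shellable} leaves only a finite algebraic question. Any $r$-balanced word, however it is found and whether or not its own complex is pure, gives conclusions (1) and (2) of Theorem~\ref{main} for all $p=r+mh$ with $m\geq1$.

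\begin{problem}
Find $r$-balanced words for $r=5,13$ in type $E_7$, and for $r=7,11,13,17,19,23$ in type $E_8$. Better still, find a uniform construction for all $r<h$.
\end{problem}

The models of \cite{Ch} may already supply such words; we have not been able to check this.

When $p<h-1$, a balanced word has $n(p+1)/2$ letters and is too short to contain $\Omega$. In this range we have proved shellability only in type $A$ and in the trivial case $p=1$.

\begin{problem}
For each positive $p<h-1$ coprime to $h$, is there a $p$-balanced word whose complex is vertex decomposable?
\end{problem}

\end{document}
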